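\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title[Asymmetric choosability of complete bipartite graphs]{The sharp threshold for $(2,\ell)$-choosability of complete bipartite graphs, and polynomial bounds for longer lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the $m$ vertices on one side of $K_{m,N}$ lists of size $k$, and the $N$ vertices on the other side lists of size $\ell$. Zhu showed that, for fixed $k$, choosability is governed by $m(\ln N)^{k-1}/\ell^k$. He expressed several asymptotic thresholds through the infimum $\xi(k)$ of this quantity over non-choosable instances. We prove his conjecture that $\xi(2)=\ln 2$: the graph $K_{m,N}$ is $(2,\ell)$-choosable whenever $m\log_2N<\ell^2$. We also find all uncolorable list assignments with $m\log_2N=\ell^2$. For general $k$ we prove $\Omega(k^{-1/2})\le\xi(k)\le O(k\ln k)$. The previous bounds were $\Omega(1/(k\ln k))$ and exponential in $k$. This settles a second conjecture of Zhu. As an application, we determine the constant in the F\"uredi--Kantor estimate for the sum choice number of unbalanced complete bipartite graphs.
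\end{abstract}

\maketitle

\section{Introduction}

Let $K_{m,N}$ have parts $A$ and $B$, with $|A|=m$ and $|B|=N$. It is \emph{$(k,\ell)$-choosable} if it has a proper coloring from every assignment of lists of size $k$ to $A$ and lists of size $\ell$ to $B$. This asymmetric form of choosability was introduced by Alon, Cambie and Kang~\cite{ACK}. For $k\ge2$, put
\[
\xi(k)=\inf\frac{m(\ln N)^{k-1}}{\ell^k},
\qquad
\xi^*(k)=\inf\frac{m(\ln N)^{k}}{\ell^k},
\]
where both infima are over all positive integers $m,N,\ell$ for which $K_{m,N}$ is not $(k,\ell)$-choosable. These are the constants $\xi_m(k_A)$ and $\xi_m^*(k_A)$ of Zhu~\cite{Zhu}, whose $(k_A,k_B,\Delta_B,\Delta_A)$ is our $(k,\ell,m,N)$.

\subsection{Previous results}
Zhu's main theorem states that there are constants $C_1(k),C_2(k)>0$ with the following property. If $N\ge k$ and $m\ge\ell$, then $K_{m,N}$ is $(k,\ell)$-choosable when $m(\ln N)^{k-1}/\ell^k<C_1(k)$, and it is not when this quantity exceeds $C_2(k)$. The best possible value of $C_1(k)$ is $\xi(k)$. Zhu also showed that $\xi(k)$ is the leading constant of the threshold in several regimes. For example, for fixed $k$ and $\ell\to\infty$, the least $n$ such that $K_{n,n}$ is not $(k,\ell)$-choosable is
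\begin{equation}\label{eq:balanced}
(\xi(k)+o(1))\,\frac{\ell^k}{(k\ln\ell)^{k-1}}.
\end{equation}

To our knowledge, $\xi(k)$ has not been determined for any $k\ge2$, and the best general bounds are the following, all from~\cite{Zhu}.
\begin{enumerate}
\item $\frac12\ln3\le\xi(2)\le\ln2$. Zhu conjectured that $\xi(2)=\ln2$ \cite[Section~4]{Zhu}.
\item $\xi(k)\ge\alpha(k):=\max_{0\le u\le1}u(1-u+u\ln u)^{k-1}$. This has order $1/(k\ln k)$.
\item $\xi(k)\le(\ln k)^{k-1}$, with strict inequality if $k=3$ or $k$ is composite. Also, $\xi(k)\le(2\ln2+o(1))^k$ as $k\to\infty$.
\item $\lim_{k\to\infty} k^{-1}\ln\xi^*(k)$ exists and lies in $[0,\ln(2\ln2)]$. Zhu conjectured that $\lim_{k\to\infty}k^{-1}\ln\xi(k)$ exists and has the same value \cite[Section~5]{Zhu}.
\end{enumerate}

The upper bound in (1) comes from a construction that already appears in work of F\"uredi and Kantor~\cite[Lemma~1]{FK}. Take disjoint sets of colors $S_1,T_1,\dots,S_r,T_r$, each of size $a$. The lists on $A$ are the $ra^2$ pairs with one color in $S_j$ and one in $T_j$, for some $j$. The lists on $B$ are the $2^r$ sets $U_1\cup\dots\cup U_r$ with $U_j\in\{S_j,T_j\}$. In a proper coloring, the colors used on $B$ would avoid $S_j$ or $T_j$ for each $j$, so they would avoid an entire list of $B$. Hence no proper coloring exists. We call this the \emph{standard assignment} with parameters $(r,a)$. It has
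\begin{equation}\label{eq:standard}
m=ra^2,\qquad N=2^r,\qquad \ell=ra.
\end{equation}

We consider only complete bipartite graphs. For general bipartite graphs, see the recent counterexample of Yu and Yu~\cite{YY} to the Alon--Krivelevich conjecture.

\subsection{New results}

\begin{theorem}\label{thm:two}
If $m\log_2N<\ell^2$, then $K_{m,N}$ is $(2,\ell)$-choosable. Consequently
\[
\xi(2)=\ln2 .
\]
If $m\log_2N=\ell^2$, then every uncolorable assignment of lists of sizes $2$ and $\ell$ is a standard assignment.
\end{theorem}

For $N\ge2$, let $M(N,\ell)$ be the least $m$ such that $K_{m,N}$ is not $(2,\ell)$-choosable. With $r=\lfloor\log_2N\rfloor$, Theorem~\ref{thm:two} and the standard assignment give
\[
\frac{\ell^2}{\log_2N}\le M(N,\ell)\le r\lceil\ell/r\rceil^2 .
\]
Thus $M(2^r,ra)=ra^2$ for all positive integers $r$ and $a$. Also $M(N,\ell)\sim\ell^2/\log_2N$ whenever $N\to\infty$ and $\ln N=o(\ell)$. For $k=2$, the threshold~\eqref{eq:balanced} is $(1+o(1))\ell^2/(2\log_2\ell)$.

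For general $k$, define
\begin{equation}\label{eq:theta}
\theta_1=1,\qquad
\theta_j=\Bigl(1-\frac1{2j}\Bigr)\theta_{j-1}\quad(j\ge2).
\end{equation}
Then $\theta_j=2\binom{2j}{j}4^{-j}\le2/\sqrt{\pi j}$, by the usual bound on the central binomial coefficient.

\begin{theorem}\label{thm:general}
For every $k\ge2$,
\begin{equation}\label{eq:lower}
\xi(k)\ge\frac{(1-1/k)^{k-1}}{k\theta_k}>\frac{\sqrt\pi}{2e\sqrt k}.
\end{equation}
As $k\to\infty$,
\begin{equation}\label{eq:upper}
\xi(k)\le\Bigl(\frac e2+o(1)\Bigr)k\ln k
\qquad\text{and}\qquad
\xi^*(k)=O(k^2\ln^2k).
\end{equation}
In particular, $\lim_{k\to\infty}k^{-1}\ln\xi(k)=\lim_{k\to\infty}k^{-1}\ln\xi^*(k)=0$.
\end{theorem}

This proves the conjecture in (4) and evaluates the limit. Since
\[
\alpha(k)\le\max_{0\le u\le 1} u(1-u)^{k-1}=\frac{(1-1/k)^{k-1}}{k},
\]
the bound~\eqref{eq:lower} improves (2) for every $k\ge2$, by a factor of at least $\sqrt{\pi k}/2$. We do not determine the order of magnitude of $\xi(k)$.

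The \emph{sum choice number} $\chi_{sc}(G)$ is the least value of $\sum_v f(v)$ over functions $f$ such that $G$ is colorable from every list assignment with list sizes $f(v)$. F\"uredi and Kantor~\cite{FK} proved that $\chi_{sc}(K_{m,N})=2m+\Theta(N\sqrt{m\log N})$ for $N\ge 2$ and $m\ge4N^2\log N$. Theorem~\ref{thm:two} lets us find the constant throughout this range.

\begin{corollary}\label{cor:sum}
As $N\to\infty$, uniformly for $m\ge N^2\log_2N$,
\[
\chi_{sc}(K_{m,N})=2m+(1+o(1))\,N\sqrt{m\log_2N}.
\]
\end{corollary}

\subsection{Method}
For both lower bounds on $\xi$, we put a real weight on each color and prove an inequality for all weights, by induction on the number of colors. The inequality concerns an exponential potential in the style of Erd\H{o}s and Selfridge~\cite{ES}. We minimize the potential over the weights. The optimality conditions then identify a color that can be reserved for $B$ without increasing the potential. For $k=2$, the second-order conditions force the graph formed by the lists of $A$ to be triangle-free, and this is what makes the sharp constant accessible.

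Optimizing vertex weights and shifting weight between two vertices are ideas from Motzkin and Straus~\cite{MS}. A recursion that deletes closed neighborhoods also appears in~\cite{Zhu}. The bounds~\eqref{eq:upper} use the random construction of Erd\H{o}s~\cite{Erdos} in the asymmetric form of~\cite{ACK}. There, only the choice of parameters is new.

\section{Blocking families}

All set systems are finite. A set of vertices of a hypergraph $H$ is \emph{independent} if it contains no edge. An indexed family $(F_i)$ of subsets of $V(H)$ is \emph{blocking} for $H$ if every independent set is disjoint from at least one $F_i$. The $F_i$ may be repeated or empty. Edges are always nonempty, so the empty set is independent and a blocking family has at least one member.

The following reformulation is standard; see~\cite{FK,Zhu}.

\begin{lemma}\label{lem:block}
Given a list assignment on $K_{m,N}$, let $V$ be the union of all lists, and let $H$ be the hypergraph on $V$ whose edges are the lists of $A$. The assignment is uncolorable if and only if the lists $F_1,\dots,F_N$ of $B$ form a blocking family for $H$.
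\end{lemma}

\begin{proof}
In a proper coloring, the colors used on $B$ form an independent set that meets every $F_i$. Conversely, given such a set $I$, color $B$ from $I$ and color $A$ from $V\setminus I$.
\end{proof}

For $x\in[0,\infty)^V$ and $S\subseteq V$, write $x(S)=\sum_{v\in S}x_v$ and $x^S=\prod_{v\in S}x_v$.

\section{Lists of size two}

In this section $H$ is a simple graph on $V$. We write $\Gamma(v)$ for the neighborhood of $v$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. For a family $(F_i)$ of subsets of $V$, put
\[
P_H(x)=\sum_{uv\in E(H)}x_ux_v,
\qquad
\Psi(x)=2^{P_H(x)}\sum_i4^{-x(F_i)}.
\]

\begin{theorem}\label{thm:graph}
If $(F_i)$ is blocking for $H$, then $\Psi(x)\ge1$ for all $x\in[0,\infty)^V$.
\end{theorem}

The induction uses two reductions. Suppose that $(F_i)$ is blocking for $H$, and let $v\in V$.

\smallskip
\noindent\emph{Deleting $v$.} The family $(F_i\setminus\{v\})$ is blocking for $H-v$. Its potential is $\Psi$ with $x_v$ set to $0$.

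\smallskip
\noindent\emph{Selecting $v$.} The family $(F_i\setminus\Gamma[v])_{i:\,v\notin F_i}$ is blocking for $H-\Gamma[v]$. Indeed, if $I$ is independent in $H-\Gamma[v]$, then $I\cup\{v\}$ is independent in $H$. The potential of this family is
\[
\Psi_v(x)=2^{P_{H-\Gamma[v]}(x)}\sum_{i:\,v\notin F_i}4^{-x(F_i\setminus\Gamma[v])}.
\]

To compare $\Psi_v$ with $\Psi$, we need an elementary inequality.

\begin{lemma}\label{lem:scalar}
Let $X\in\{0,1\}$ and $Y\in[0,1]$ be random variables with $\E X=q$ and $\E Y=\mu$, where $0<q\le\mu$. Put $\beta=16^q$. Then
\[
\E\bigl[(1-X)\beta^Y\bigr]\le\beta^\mu .
\]
If equality holds, then $q=1/2$ and $Y=1-X$ almost surely.
\end{lemma}

\begin{proof}
First suppose that $q\ge1/2$. Since $q(1-q)\le1/4$,
\[
\E\bigl[(1-X)\beta^Y\bigr]\le(1-q)\beta=(1-q)16^{q(1-q)}\beta^q\le2(1-q)\beta^q\le\beta^\mu.
\]
Equality forces $q=\mu=1/2$ and $Y=1$ almost surely on $\{X=0\}$. As $\E Y=1/2$, this gives $Y=1-X$ almost surely.

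Now suppose that $q<1/2$. We show that the inequality is strict. Put $b=\min\{\mu,1-q\}$, so $0<b<1$. Convexity gives $\beta^Y\le1+(\beta-1)Y$, and we have $\E[(1-X)Y]\le b$. Hence
\[
\E\bigl[(1-X)\beta^Y\bigr]\le1-q+(\beta-1)b.
\]
It suffices to show that the right side is less than $\beta^b$. This says that $g(q)<q$, where
\[
g(t)=1+(16^t-1)b-16^{tb}=\sum_{n\ge2}(b-b^n)\frac{(t\ln16)^n}{n!}.
\]
The series shows that $g(t)/t$ is strictly increasing for $t>0$.

Suppose that $b\le1/2$. The function $z\mapsto1+3z-4^z$ has derivative at least $3-2\ln4>0$ on $[0,1/2]$, and it equals $1/2$ at $z=1/2$. Thus $g(1/2)=1+3b-4^b\le1/2$, and so $g(q)/q<2g(1/2)\le1$.

Suppose instead that $b>1/2$, and put $t=1-b$. Then $q\le t<1/2$. Since $2^z\le1+z$ on $[0,1]$,
\[
(1-t)16^{t^2}\le(1-t)(1+4t^2)=1-t(1-2t)^2<1.
\]
Therefore $g(t)-t=16^{tb}\bigl((1-t)16^{t^2}-1\bigr)<0$, and so $g(q)/q\le g(t)/t<1$.
\end{proof}

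\begin{lemma}\label{lem:min}
Let $(F_i)$ have at least one member, and let $x\in(0,\infty)^V$ be a local minimum of $\Psi$. Choose an index $i$ with probability proportional to $4^{-x(F_i)}$, and let $F=F_i$. Let $X_v$ be the indicator of $v\in F$, and put $q_v=\E X_v$ and $d_v=x(\Gamma(v))$. Then the following hold.
\begin{enumerate}
\item[(a)] $d_v=2q_v$ for every $v$.
\item[(b)] $H$ is triangle-free.
\item[(c)] If $v$ is not isolated and $d_v\le d_u$ for all $u\in\Gamma(v)$, then $\Psi_v(x)\le\Psi(x)$. If equality holds, then $q_v=1/2$ and $X_u=1-X_v$ for all $u\in\Gamma(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $0=\partial\ln\Psi/\partial x_v=(d_v-2q_v)\ln2$.

(b) Let $uv$ be an edge, and replace $(x_u,x_v)$ by $(x_u+t,x_v-t)$. The second derivative of $\ln\Psi$ at $t=0$ is
\[
-2\ln2+(2\ln2)^2\Var(X_u-X_v).
\]
This is nonnegative at a local minimum. Since $\ln2<3/4$, we get
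\[
\Prb(X_u\ne X_v)\ge\Var(X_u-X_v)\ge\frac1{2\ln2}>\frac23 .
\]
The three probabilities for the edges of a triangle would therefore sum to more than $2$. This is impossible, because among three values in $\{0,1\}$ at most two pairs differ.

(c) Put $q=q_v=d_v/2>0$ and $Y=x(F\cap\Gamma(v))/d_v\in[0,1]$. By (a) and the hypothesis on $v$,
\[
\mu:=\E Y=\frac1{d_v}\sum_{u\in\Gamma(v)}x_uq_u\ge q.
\]
The edges of $H$ missing from $H-\Gamma[v]$ are exactly those that meet $\Gamma(v)$. By (b), each has just one end in $\Gamma(v)$. Hence
\[
P_H(x)-P_{H-\Gamma[v]}(x)=\sum_{u\in\Gamma(v)}x_ud_u=2\sum_{u\in\Gamma(v)}x_uq_u=4q\mu.
\]
With $\beta=16^q$, it follows that
\[
\frac{\Psi_v(x)}{\Psi(x)}
=2^{-4q\mu}\,\E\bigl[(1-X_v)4^{x(F\cap\Gamma(v))}\bigr]
=\beta^{-\mu}\,\E\bigl[(1-X_v)\beta^Y\bigr].
\]
This is at most $1$ by Lemma~\ref{lem:scalar}. Equality gives $q=1/2$ and $Y=1-X_v$. As all weights are positive, the latter means that $X_u=1-X_v$ for every $u\in\Gamma(v)$.
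\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We use induction on $|V|$. If $V$ is empty, then $\Psi$ is the number of members of the family, which is at least $1$. Now let $V\ne\emptyset$. The induction hypothesis, applied to the two reductions, gives
\begin{equation}\label{eq:ind}
\Psi(x)\ge1\ \text{ if some }x_v=0,
\qquad\text{and}\qquad
\Psi_v(x)\ge1\ \text{ for all }v\text{ and }x.
\end{equation}
If $v$ is isolated, then $\Psi(x)\ge\Psi_v(x)\ge1$. So assume that $H$ has no isolated vertex.

Consider any $x$ with $\Psi(x)<1$. By~\eqref{eq:ind}, all its coordinates are positive. Setting $x_v$ to $0$ multiplies $\Psi(x)$ by at most $2^{x_v(2-x(\Gamma(v)))}$, and the result is at least $1$ by~\eqref{eq:ind}. Thus $x(\Gamma(v))<2$ for every $v$. Every vertex has a neighbor, so $x\in(0,2)^V$.

If such an $x$ exists, then the minimum of $\Psi$ on $[0,2]^V$ is less than $1$. By the previous paragraph, it is attained at an interior point $x^*$. Choose $v$ minimizing $x^*(\Gamma(v))$. Lemma~\ref{lem:min}(c) gives $\Psi_v(x^*)\le\Psi(x^*)<1$, contradicting~\eqref{eq:ind}.
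\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take an uncolorable assignment, and let $H$ and $F_1,\dots,F_N$ be as in Lemma~\ref{lem:block}. Ignoring repeated lists of $A$, we regard $H$ as a simple graph with at most $m$ edges. Apply Theorem~\ref{thm:graph} with $x_v=\ell/m$ for all $v$. This gives
\begin{equation}\label{eq:uniform}
0\le\log_2\Psi(x)\le m\cdot\frac{\ell^2}{m^2}+\log_2N-\frac{2\ell^2}m=\log_2N-\frac{\ell^2}m .
\end{equation}
Hence $m\log_2N\ge\ell^2$. The parameters~\eqref{eq:standard} give equality, so $\xi(2)=\ln2$.

Now suppose that $m\log_2N=\ell^2$. By~\eqref{eq:uniform} we have $\Psi(x)=1$, so $x$ is a global minimum of $\Psi$ and Lemma~\ref{lem:min} applies. Each index $i$ has positive probability in that lemma. An isolated vertex $v$ of $H$ would have $q_v=0$, so it would lie in no list at all. Thus $H$ has no isolated vertex.

Let $C$ be a component of $H$, and let $v$ minimize $d_v$ within $C$. Theorem~\ref{thm:graph} gives $\Psi_v(x)\ge1=\Psi(x)$, so equality holds in Lemma~\ref{lem:min}(c). Hence $d_v=1$, and every neighbor $u$ of $v$ has $X_u=1-X_v$ and $d_u=2q_u=1$. So $u$ is also a minimizer, and the argument propagates through $C$. We conclude that $H$ is regular of degree $a=m/\ell$, and that every $F_i$ contains exactly one end of every edge. In particular, $C$ is bipartite, say with sides $S$ and $T$, and every $F_i$ meets $C$ in exactly $S$ or exactly $T$.

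Suppose that $u\in S$ and $u'\in T$ are not adjacent. Move all the weight of $S$ to $u$, and all the weight of $T$ to $u'$. This preserves every $x(F_i)$ and strictly decreases $P_H$, contradicting Theorem~\ref{thm:graph}. Therefore $C=K_{a,a}$.

Let $H$ have $r$ components. Then $\ell=ra$, $m=a\ell=ra^2$ and $N=2^{\ell^2/m}=2^r$. Consider the $2^r$ sets obtained by choosing one side of each component. The complement of such a set $U$ is independent and meets every other such set, so $U$ must be one of the $F_i$. Thus the assignment is standard.
\end{proof}

\section{The lower bound for all $k$}

In this section $H$ is a hypergraph on $V$ whose edges are nonempty. Edges may have different sizes and may be repeated, and sums over edges count multiplicity. Recall the numbers $\theta_j$ from~\eqref{eq:theta}.

\begin{theorem}\label{thm:hyper}
If $(F_i)$ is blocking for $H$, then for all $w\in[0,\infty)^V$,
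\[
\Phi(w):=\sum_i\exp\Bigl(-w(F_i)+\sum_{\substack{S\in E(H)\\ S\cap F_i\ne\emptyset}}\theta_{|S|}\,w^S\Bigr)\ge1.
\]
\end{theorem}

\begin{proof}
We use induction on $|V|$. If $V$ is empty, then $\Phi$ is the number of members of the family. Otherwise fix $w^0\in[0,\infty)^V$, and let $w$ minimize $\Phi$ on the box $\prod_v[0,w^0_v]$. It suffices to prove that $\Phi(w)\ge1$.

First, the inequality holds at every weight vector that vanishes at some vertex $v$. To see this, delete $v$ and all edges containing it, and replace each $F_i$ by $F_i\setminus\{v\}$. The family remains blocking and the potential is unchanged, so the induction hypothesis applies. Next, suppose that $\{v\}$ is an edge. Since $\theta_1=1$, setting $w_v$ to $0$ does not increase any summand of $\Phi$, and we are again done. So assume that all $w_v$ are positive and that all edges have size at least $2$.

Choose an index $i$ with probability proportional to its summand in $\Phi(w)$, and let $F=F_i$. Choose a vertex $v$ that maximizes $\Prb(v\in F)$. Let $X$ be the indicator of $v\in F$, and put $q=\E X$. For each edge $S\ni v$, put
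\[
p_S=\Prb(S\cap F\ne\emptyset),\qquad c_S=\theta_{|S|-1}\,w^{S\setminus\{v\}}.
\]
The choice of $v$ and the union bound give $p_S\le|S|q$. Define
\[
R=\sum_{S\ni v}c_S,\qquad D=D(F)=\sum_{\substack{S\ni v\\ S\cap F\ne\emptyset}}c_S .
\]
Then $0\le D\le R$, and $D=R$ whenever $X=1$.

Since $w_v$ can be decreased within the box, we have $\partial\ln\Phi/\partial w_v\le0$. By~\eqref{eq:theta}, this reads
\[
\sum_{S\ni v}\Bigl(1-\frac1{2|S|}\Bigr)c_Sp_S\le q.
\]
Using $p_S\le|S|q$, we obtain $\E D=\sum_{S\ni v}c_Sp_S\le q+qR/2$. Therefore
\begin{equation}\label{eq:firstorder}
\E[(1-X)D]=\E D-qR\le q(1-R/2).
\end{equation}

We claim that
\begin{equation}\label{eq:step}
\E\bigl[(1-X)e^D\bigr]\le1.
\end{equation}
This is clear if $R=0$. If $R>0$, convexity gives $e^D\le1+D(e^R-1)/R$. By~\eqref{eq:firstorder},
\[
\E\bigl[(1-X)e^D\bigr]\le1-q+q\Bigl(1-\frac R2\Bigr)\frac{e^R-1}R .
\]
This proves~\eqref{eq:step}, because
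\[
\Bigl(1-\frac R2\Bigr)\frac{e^R-1}R=1+\sum_{n\ge1}\Bigl(\frac1{n+1}-\frac12\Bigr)\frac{R^n}{n!}\le1.
\]

Let $H'$ be the hypergraph on $V\setminus\{v\}$ with one edge $S\setminus\{v\}$ for each edge $S$ of $H$. These edges are nonempty. If $I$ is independent in $H'$, then $I\cup\{v\}$ is independent in $H$. Hence $(F_i)_{i:\,v\notin F_i}$ is blocking for $H'$. Let $\Phi'$ be its potential at the restriction of $w$.

For $v\notin F_i$, the exponent of the $i$th summand changes only through the edges $S\ni v$ that meet $F_i$. For each of them, the nonnegative term $\theta_{|S|}w^S$ is replaced by $c_S$. So the exponent increases by at most $D(F_i)$. By the induction hypothesis and~\eqref{eq:step},
\[
1\le\Phi'\le\Phi(w)\,\E\bigl[(1-X)e^D\bigr]\le\Phi(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:lower}]
Suppose that $K_{m,N}$ is not $(k,\ell)$-choosable. Apply Lemma~\ref{lem:block} and Theorem~\ref{thm:hyper} with all weights equal to $\lambda>0$. This gives
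\[
\ln N\ge\lambda\ell-\theta_km\lambda^k.
\]
Choose $\lambda$ so that $\lambda^{k-1}=\ell/(k\theta_km)$. Then $\ln N\ge(1-1/k)\lambda\ell$, and hence
\[
\frac{m(\ln N)^{k-1}}{\ell^k}\ge\frac{(1-1/k)^{k-1}}{k\theta_k}.
\]
The second inequality in~\eqref{eq:lower} follows from $(1-1/k)^{k-1}>1/e$ and $\theta_k\le2/\sqrt{\pi k}$.
\end{proof}

\section{The upper bound for large $k$}

We now finish the proof of Theorem~\ref{thm:general}. All asymptotics in this section are as $k\to\infty$. Let $L=\lceil\ln k\rceil$, let $s$ be either $k^2L$ or $k^3$, and put
\[
n=skL,\qquad \ell=2sL,\qquad p=\frac sn=\frac1{kL},\qquad T=1+s\ln(ekL).
\]
Then $p\ell=2s/k$, $\binom ns\le e^{T-1}$ and $T=(1+o(1))s\ln k$.

Fix an $s$-subset of $\{1,\dots,n\}$. A uniformly random $k$-subset is contained in it with probability
\[
\rho=\binom sk\Big/\binom nk\ge p^k(1-k/s)^k=(1-o(1))p^k.
\]
A uniformly random $\ell$-subset is disjoint from it with probability
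\[
\sigma=\binom{n-\ell}s\Big/\binom ns\ge\Bigl(1-\frac\ell{n-s}\Bigr)^s=\Bigl(1-\frac2{k(1-p)}\Bigr)^s.
\]
Since $p=o(1/k)$, expanding the logarithm gives
\[
\ln(1/\sigma)\le\frac{2s}k\Bigl(1+\frac{1+o(1)}k\Bigr).
\]

Take $m=\lceil T/\rho\rceil$ and $N=\lceil T/\sigma\rceil$. Choose all lists independently and uniformly among the subsets of $\{1,\dots,n\}$ of the required size. The probability that some $s$-set contains no list of $A$ is at most $\binom ns e^{-\rho m}\le1/e$. Likewise, the probability that some $s$-set meets every list of $B$ is at most $\binom ns e^{-\sigma N}\le1/e$. Fix lists for which neither event occurs. Every independent set then has fewer than $s$ elements. It extends to an $s$-set, so it is disjoint from some list of $B$. By Lemma~\ref{lem:block}, $K_{m,N}$ is not $(k,\ell)$-choosable.

For these parameters, $m\le(1+o(1))p^{-k}s\ln k$ and
\[
\ln N\le\ln(1/\sigma)+\ln(2T)\le p\ell\Bigl(1+\frac{1+o(1)}k+O\Bigl(\frac{k\ln k}s\Bigr)\Bigr).
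\]
Since $s/(p\ell)=k/2$, it follows that
\[
\frac{m(\ln N)^{k-1}}{\ell^k}\le\frac{k\ln k}2\,\exp\Bigl(1+o(1)+O\Bigl(\frac{k^2\ln k}s\Bigr)\Bigr).
\]
Taking $s=k^3$ gives $\xi(k)\le(e/2+o(1))k\ln k$. If $s=k^2L$, then the right side and $\ln N$ are both $O(k\ln k)$, which gives $\xi^*(k)=O(k^2\ln^2k)$. This proves~\eqref{eq:upper}.

Finally, if $N<k$, then any coloring of $B$ from its lists extends to $A$. So every non-choosable instance has $N\ge k$, and $\xi^*(k)\ge\xi(k)\ln k$. Together with~\eqref{eq:lower} and~\eqref{eq:upper}, this shows that $|\ln\xi(k)|$ and $|\ln\xi^*(k)|$ are both $O(\ln k)$. Hence both limits in Theorem~\ref{thm:general} are $0$. \qed

\section{The sum choice number}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Put $W=N\sqrt{m\log_2N}$. The hypothesis on $m$ gives $N^2\log_2N\le W\le m$. By Theorem~\ref{thm:two}, lists of size $2$ on $A$ and of size $\lfloor\sqrt{m\log_2N}\rfloor+1$ on $B$ always suffice. Thus $\chi_{sc}(K_{m,N})\le2m+W+N=2m+(1+o(1))W$.

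For the lower bound we refine the argument of~\cite{FK}. Suppose that $K_{m,N}$ is colorable from every assignment with list sizes $f$. Let $m_1$, $m_2$ and $m_3$ count the vertices of $A$ with $f=1$, $f=2$ and $f\ge3$, respectively. Give the $m_1$ vertices of the first kind distinct singleton lists. Every $v\in B$ has $h(v):=f(v)-m_1\ge1$, since otherwise its list could be chosen among these $m_1$ colors. As $N\ge2$,
\begin{equation}\label{eq:sumf}
\sum_{v\in A\cup B}f(v)\ge2m-m_1+m_3+Nm_1+\sum_{v\in B}h(v)\ge2m+(m-m_2)+\sum_{v\in B}h(v).
\end{equation}

Let $r=\lfloor\log_2(N/\ln N)\rfloor$ and $a=\lfloor\sqrt{m_2/r}\rfloor$. We claim that fewer than $2^r$ vertices $v\in B$ have $h(v)\le ra$. This is clear if $a=0$. Otherwise, suppose that there are $2^r$ such vertices. Using new colors, place the standard assignment with parameters $(r,a)$ on them and on $ra^2\le m_2$ vertices of $A$ with $f=2$. Shrink the list of each chosen $v\in B$ to size $h(v)$, and then add the $m_1$ singleton colors to it. Choose all remaining lists arbitrarily. This gives an uncolorable assignment with list sizes $f$, a contradiction. The claim follows.

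We have $2^r=o(N)$, $r\sim\log_2N$ and $Nr=o(W)$. By the claim,
\[
\sum_{v\in B}h(v)\ge(N-2^r)(\sqrt{m_2r}-r)\ge W\sqrt{\frac{m_2}m}-o(W)\ge W\,\frac{m_2}m-o(W).
\]
Also $m-m_2\ge W(1-m_2/m)$, because $m\ge W$. Substituting both bounds into~\eqref{eq:sumf} gives $\sum_vf(v)\ge2m+(1-o(1))W$.
\end{proof}

\end{document}
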